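# Density estimation in Korobov spaces with unknown weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density estimator on the $d$-dimensional torus is constructed that takes no smoothness parameter, weights or regularization parameter as input. For every square-integrable density, its mean integrated squared error from $M$ observations is at most $1+\eta$ times that of the best Korobov kernel estimator, plus $O(1/M)$. The comparison runs over all parameters and all weights that respect a given ordering of the variables. Both the bound and the cost, which is polynomial in $M$, are independent of $d$. The effect of not knowing the ordering is then determined. Statistically, the price is of exact order $s\log(ed/s)/M$, where $s$ is the number of relevant variables. Computationally, estimation in polynomial time is equivalent to learning sparse parities with noise, and it is impossible for statistical query algorithms unless the weights have finite order.

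## 1 Introduction

In this paper we determine what must be known in advance to estimate a high-dimensional density at a rate that does not deteriorate with the dimension. Weighted spaces [20] permit such rates because their weights say which groups of variables matter. When only a sample is available, however, the weights are unknown.

Let $Y_1,\dots,Y_M$ be independent with density $f$ on $[0,1]^d$, and write $\operatorname{MISE}(g)=\mathbb E\|g-f\|_{L^2}^2$ for an estimator $g$. Kazashi and Nobile [14] proved that a kernel estimator attains $\operatorname{MISE}=O(M^{-1/(1+\tau)})$, for any $\tau>1/\alpha$, on a Korobov space of smoothness $\alpha$. The constant is independent of $d$ if the weights $\gamma=(\gamma_{\mathfrak u})$ are suitably summable. Their estimator uses $\alpha$, $\gamma$ and a regularization parameter $\lambda$, and they left open how to choose these when the regularity of $f$ is unknown.

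Adaptation to smoothness is well understood in fixed dimension. Blockwise shrinkage in one variable goes back to Efromovich [9], and it matches the best monotone filter [6, 19]. See [12] for anisotropic classes and [2, 7] for mixed smoothness. The constants in these multivariate results depend on $d$. Weighted spaces of infinitely many variables were studied in Gaussian white noise in [13], and terms of the form $s\log(d/s)/M$ are familiar from sparse regression models [8, 18, 22]. Unknown weights have also been treated for algorithms that use function values [1, 11]. To our knowledge, no density estimator was known to adapt to the weights with dimension-independent constants and no logarithmic loss.

We show that the decisive piece of information is the *ordering* of the variables. Call weights monotone if $\gamma_{\mathfrak u}$ does not increase when a variable in $\mathfrak u$ is replaced by a later one. This covers the product and the product-and-order-dependent (POD) weights used in uncertainty quantification [16]. We construct one estimator $\hat f$ such that, for every $\eta>0$ and every density $f\in L^2$,

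$$\operatorname{MISE}(\hat f)\le(1+\eta)\inf_{\alpha,\ \lambda,\ \text{monotone }\gamma}\operatorname{MISE}(f^{\alpha,\gamma,\lambda})+\frac{C(\eta,\|f\|_{L^2})}{M}.\tag{1.1}$$

Here $f^{\alpha,\gamma,\lambda}$ is the estimator of [14, Section 3.4]. No summability is assumed, $d=\infty$ is allowed, and the cost is polynomial in $M$ alone; see Theorem 3.3. The main ingredient is a single partition of the frequencies into blocks that approximates all monotone filters at once.

If the ordering is unknown, the minimax risk is, up to constants and an additive $O(1/M)$,

$$\inf_{\lambda>0}\Big\{\lambda+\frac{N(\lambda)+s(\lambda)\log(ed/s(\lambda))}{M}\Big\}.\tag{1.2}$$

Here $N(\lambda)$ counts the eigenvalues of the kernel above $\lambda$, and $s(\lambda)$ counts the variables they involve. One estimator attains (1.2) without knowing $\alpha$ or $\gamma$; see Theorem 4.1. The dimension can therefore be exponential in a power of $M$ at no loss in the rate.

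This statistical guarantee has no efficient counterpart unless a basic problem of learning theory turns out to be easy. Theorem 5.2 shows that polynomial-time estimation with an unknown ordering is equivalent to learning sparse parities with noise. The reduction uses the isolation argument of Feldman, Gopalan, Khot and Ponnuswami [10]. Beretta [3] proved an analogous equivalence for junta distributions on the Boolean cube. For statistical query algorithms the barrier is unconditional.

Section 2 introduces the setting and the estimator. Section 3 proves the general error estimates, and Section 4 applies them to Korobov spaces. Section 5 treats the computational cost of an unknown ordering, and Section 6 concludes.

## 2 Density approximation using filters

### 2.1 Korobov spaces and monotone filters

Let $d\in\mathbb N\cup\{\infty\}$, and give $[0,1]^d$ the uniform measure. We write $\|\cdot\|$ for the $L^2$ norm and for the Euclidean norm. A frequency is a finitely supported $h\in\mathbb Z^d$, and its *order* is the size of its support. Put

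$$e_h(x)=e^{2\pi i h\cdot x},\qquad c_h=\int f\,\overline{e_h},\qquad \hat c_h=\frac1M\sum_{m=1}^M\overline{e_h(Y_m)}.$$

Unless stated otherwise, sums run over $h\ne0$. For $\alpha>1$ and weights $\gamma_{\mathfrak u}\ge0$, the Korobov kernel has eigenvalues $\beta_0=1$ and

$$\beta_h=\gamma_{\operatorname{supp}h}\prod_{j\in\operatorname{supp}h}|h_j|^{-\alpha}.$$

The Korobov norm of a density is given by $\|f\|_{\alpha,\gamma}^2=1+\sum|c_h|^2/\beta_h$, with $0/0=0$.

A *filter* is a square-summable family $w_h\in[0,1]$, $h\neq0$. It defines the estimator $f_w=1+\sum w_h\hat c_he_h$. Since $\mathbb E|\hat c_h-c_h|^2=(1-|c_h|^2)/M$, the quantity

$$\mathcal R(w)=\sum\Big[(1-w_h)^2|c_h|^2+\frac{w_h^2}{M}\Big]$$

satisfies

$$\operatorname{MISE}(f_w)\le\mathcal R(w)\le\operatorname{MISE}(f_w)+\|f\|^2/M.\tag{2.1}$$

The estimator $f^{\alpha,\gamma,\lambda}$ in (1.1) has $w_h=\beta_h/(\beta_h+\lambda)$. It also shrinks the constant term, which can only increase its error.

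Let $h$ and $h'$ have the same order $k$, with supports $j_1<\dots<j_k$ and $j'_1<\dots<j'_k$. Write $h'\preceq h$ if

$$j_i'\le j_i\quad\text{and}\quad|h'_{j'_i}|\le|h_{j_i}|\qquad\text{for all }i.$$

A filter is **monotone** if $h'\preceq h$ implies $w_{h'}\ge w_h$. The weights are monotone if $\beta$ has this property. In that case every filter that is a nondecreasing function of $\beta_h$ is monotone.

Frequencies of different orders are not compared. Hence the POD weights $\gamma_{\mathfrak u}=\Gamma_{|\mathfrak u|}\prod_{j\in\mathfrak u}\gamma_j$ are monotone for arbitrary $\Gamma_k\ge0$, provided $\gamma_1\ge\gamma_2\ge\cdots$.

### 2.2 The block estimator

We define the estimator for $d=\infty$. For finite $d$, append independent uniform coordinates to the observations, and at the end discard all frequencies that involve them. Discarding them only reduces the error, and a monotone filter extended by zero remains monotone.

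With $j_0=0$, encode $h$ by its $k$ signs and the vector

$$n(h)=(j_1-j_0,\ |h_{j_1}|,\ \dots,\ j_k-j_{k-1},\ |h_{j_k}|)\in\mathbb N^{2k}.$$

This encoding is a bijection. For each $k$, a monotone filter is a function of $n$ that is nonincreasing in every coordinate. Hence

$$w_h^2\,p(h)\le\sum_{h'} w_{h'}^2,\qquad\text{where }p(h)=2^k\prod_{i=1}^{2k}n_i.\tag{2.2}$$

Define the *level* of $h$ by $\ell=\max_i\lfloor\sqrt{n_i}\rfloor$. The block containing $h$ is defined as follows.

- If $\ell<k^2$, it consists of the $2^k$ sign changes of $h$.
- If $\ell\ge k^2$, let $i$ be the first index with $\lfloor\sqrt{n_i}\rfloor=\ell$. The block is obtained by changing the signs and letting $n_i$ range over $[\ell^2,(\ell+1)^2)$. It has $2^k(2\ell+1)$ elements, and we call it a *long block in direction $i$*.

Since $k$, $\ell$ and $i$ are constant on a block, the blocks partition the nonzero frequencies. For a block $b$, let $T_b$ be its size and $p_b=\min_{h\in b}p(h)$. Then $T_b\le3p_b$, and $p\le4p_b$ on $b$. Let $\mathcal U$ be the set of blocks with $p_b\le M\log M$.

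Take $M$ even, discarding one observation if necessary. Let $\hat c'_h$ and $\hat c''_h$ be the empirical coefficients of the two halves of the sample. For a block $b$ of size $T$, set

$$A_b=\operatorname{Re}\sum_{h\in b}\hat c_h'\overline{\hat c_h''},\qquad
\hat w_b=\begin{cases}\dfrac{A_b}{A_b+T/M}&\text{if }A_b\ge T^{-1/20}\,T/M,\\[2mm]0&\text{otherwise.}\end{cases}$$

The estimator is

$$\hat f=1+\sum_{b\in\mathcal U}\hat w_b\sum_{h\in b}\hat c_he_h.\tag{2.3}$$

It is real-valued, because every block is invariant under $h\mapsto-h$.

**Proposition 2.1.** *The estimator (2.3) can be computed in $O((M\log M)^{7/2})$ operations, whatever the dimension.*

*Proof.* We have

$$\sum p(h)^{-5/2}=\sum_{k\ge1}\big(2^{-3/2}\zeta(5/2)^2\big)^k<2.$$

So at most $2P^{5/2}$ frequencies satisfy $p(h)\le P$. They can be listed by depth-first search, have order at most $\log_2P$, and involve only the first $P$ variables. Take $P=4M\log M$. Each empirical coefficient then costs $O(M\log M)$ operations. ∎

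## 3 General error estimate

We use two standard inequalities [5]. If $\bar Z$ is the mean of $m$ independent copies of $Z$, with variance at most $v$ and $|Z-\mathbb EZ|\le K$, then Bernstein's inequality gives

$$\mathbb P(|\bar Z-\mathbb EZ|>t)\le2\exp\Big(-\frac{mt^2}{2v+2Kt/3}\Big).$$

If a function $Z$ of $m$ independent variables changes by at most $K$ when one variable is changed, then McDiarmid's inequality gives $\mathbb P(Z>\mathbb EZ+t)\le e^{-2t^2/(mK^2)}$.

### 3.1 Approximation by blockwise constant filters

The partition has two properties. Its blocks are fine enough to resolve every mon&#8203;otone filter, yet few of them are small.

**Lemma 3.1.**

(i) *For every $\eta\in(0,1)$ there is $C_\eta$ with the following property. If $w$ is a monotone filter and $\bar w_h$ is the maximum of $w$ over the block of $h$, then*
$$\sum\bar w_h^2\le(1+\eta)\sum w_h^2+C_\eta.$$

(ii) *The number of blocks of size at most $T$ is at most $\exp(C\log^2T)$, for $T\ge2$.*

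*Proof.* (i) For $t\in(0,1)$, let $\Lambda=\{h:w_h^2>t\}$. Then $\bar\Lambda=\{h:\bar w_h^2>t\}$ is the union of the blocks that meet $\Lambda$. By integration over $t$, it suffices to prove $|\bar\Lambda\setminus\Lambda|\le\eta|\Lambda|+C_\eta$.

Call a block *cut* if it meets both $\Lambda$ and its complement. Only long blocks can be cut. Consider a cut block of order $k$, level $\ell$ and direction $i$. It lies on a line of $\mathbb N^{2k}$ in direction $i$, and $\Lambda$ meets that line in an initial segment. So the line carries no other cut block in direction $i$. The block contributes at most $2^k\cdot2\ell$ frequencies to $\bar\Lambda\setminus\Lambda$, while the line contains at least $2^k\ell^2$ frequencies of $\Lambda$.

If $\ell\ge4k/\eta$, the ratio of these two numbers is at most $\eta/(2k)$. Lines in one direction are disjoint, and there are $2k$ directions. Such blocks therefore contribute at most $\eta|\Lambda|$ in total. The remaining cut blocks satisfy $k^2\le\ell<4k/\eta$. They belong to a finite collection that depends only on $\eta$.

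(ii) A block of size at most $T$ has $k\le\log_2T$ and $\ell\le\max(k^2,T)\le2T$. Thus all $n_i$ are at most $9T^2$, and there are at most $\sum_{k\le\log_2T}(9T^2)^{2k}$ such blocks. ∎

### 3.2 Error on a single block

Fix $b\in\mathcal U$. Write $T=T_b$ and $\nu^2=T/M$, and let $c=(c_h)_{h\in b}$ and $a=\|c\|$. The best deterministic shrinkage factor and its risk bound are

$$w_*=\frac{a^2}{a^2+\nu^2},\qquad r_b=\min_{w\in[0,1]}\{(1-w)^2a^2+w^2\nu^2\}=(1-w_*)^2a^2+w_*^2\nu^2.$$

**Lemma 3.2.** *There are absolute constants $C,C'>0$ such that, if $\|f\|\le F$,*

$$\mathbb E\sum_{h\in b}|\hat w_b\hat c_h-c_h|^2\le(1+CT^{-1/20})\,r_b+C\,\frac TM\exp\Big(-\frac{T^{1/10}}{C'F}\Big).$$

*Proof.* Write $\delta=T^{-1/20}$, $A=A_b$, $\hat w=\hat w_b$ and $\langle u,v\rangle=\operatorname{Re}\sum u_h\bar v_h$. Let $\xi'=\hat c'-c$, $\xi''=\hat c''-c$ and $\xi=(\xi'+\xi'')/2$. Denote the sum in the statement by $E$. Note that $F\geq1$, and that

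$$A-a^2=\langle c,\xi'+\xi''\rangle+\langle\xi',\xi''\rangle.\tag{3.1}$$

*Tail bounds.* We have $\mathbb E\|\xi'\|^2\le2\nu^2$, and changing one observation changes $\|\xi'\|$ by at most $4\sqrt T/M$. McDiarmid's inequality gives

$$\mathbb P\big(\|\xi'\|>(2+t)\nu\big)\le e^{-t^2/4}.\tag{3.2}$$

For a fixed vector $u$, the function $g=\operatorname{Re}\sum_{h\in b}u_he_h$ satisfies $\|g\|\le\|u\|$ and $\|g\|_\infty\le\sqrt T\|u\|$. Hence

$$\int g^2f\le\|f\|\,\|g\|_\infty\|g\|\le F\sqrt T\|u\|^2.$$

Since $T\le3M\log M$, the product $\delta^3\nu$ is bounded by an absolute constant. Bernstein's inequality now gives

$$\mathbb P\big(|\langle u,\xi'\rangle|>\delta^3\nu\|u\|\big)\le2\exp\Big(-\frac{T^{1/5}}{4F+\frac83\delta^3\nu}\Big)\le2e^{-T^{1/5}/(CF)}.\tag{3.3}$$

The same bounds hold for $\xi''$.

*A bound valid on every event.* Put $Z=\|\xi'\|+\|\xi''\|$. If $A\ge a^2/2$, the definition of $\hat w$ gives $(1-\hat w)a^2\le2\nu^2$. If $A<a^2/2$, then (3.1) gives $a\le3Z$. In both cases

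$$E\le2(1-\hat w)^2a^2+2\|\xi\|^2\le C(\nu^2+Z^2).$$

By (3.2), it follows that $\mathbb EE^2\le C\nu^4$. This proves the lemma when $\delta>1/10$, because $T$ is then bounded.

*The main event.* Let $\delta\le1/10$, and let $G$ be the event on which

$$|\langle c,\xi'\rangle|,\ |\langle c,\xi''\rangle|\le\delta^3a\nu,\qquad\|\xi'\|\le\frac{\nu}{2\delta},\qquad|\langle\xi',\xi''\rangle|\le\delta^3\nu\|\xi'\|.$$

Apply (3.2) and (3.3), conditioning on $\xi'$ for the last inequality. This gives $\mathbb P(G^c)\le C\exp(-T^{1/10}/(CF))$. On $G$, (3.1) yields $|A-a^2|\le\delta^2(a^2+\nu^2)$.

If $\hat w=0$, then $A<\delta\nu^2$, so $a^2\le2\delta\nu^2$ and $w_*\le2\delta$. If $\hat w>0$, then $a^2\ge\delta\nu^2/2$, so $|A-a^2|\le3\delta a^2$. In either case

$$\hat w\le(1+5\delta)w_*,\qquad1-\hat w\le(1+5\delta)(1-w_*).$$

Since $2w_*(1-w_*)a\nu\le r_b$, on $G$ we obtain

$$\begin{aligned}E&=(1-\hat w)^2a^2+\hat w^2\|\xi\|^2-2\hat w(1-\hat w)\langle c,\xi\rangle\\&\le(1+5\delta)^2\big[(1-w_*)^2a^2+w_*^2\|\xi\|^2+\delta^3r_b\big].\end{aligned}$$

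As $\mathbb E\|\xi\|^2\le\nu^2$, the last expression has mean at most $(1+C\delta)r_b$. The contribution of $G^c$ is at most $C\nu^2\mathbb P(G^c)^{1/2}$ by the Cauchy–Schwarz inequality. ∎

### 3.3 MISE estimate

The two lemmas combine into the first main result. By (2.1), it implies (1.1).

**Theorem 3.3.** *For every $\eta>0$ and $F\ge1$ there is $C=C(\eta,F)$ such that, for all $M\ge2$, all $d\in\mathbb N\cup\{\infty\}$ and all densities with $\|f\|\le F$,*

$$\operatorname{MISE}(\hat f)\le(1+\eta)\inf_{w\ \mathrm{monotone}}\mathcal R(w)+\frac CM.$$

*Proof.* Assume $\eta\le1/2$. The zero filter has $\mathcal R\le F^2$, so it suffices to consider $w$ with $\mathcal R(w)\le F^2$. For such $w$, discarding one observation changes $\mathcal R(w)$ by $O(F^2/M)$. We may therefore take $M$ even.

Sum Lemma 3.2 over $\mathcal U$. By Lemma 3.1(ii), the series $\sum_bT_b\exp(-T_b^{1/10}/(C'F))$ converges. Only finitely many blocks have $CT_b^{-1/20}>\eta$, and for these we use $r_b\le T_b/M$. With $a_b^2=\sum_{h\in b}|c_h|^2$, this gives

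$$\operatorname{MISE}(\hat f)\le(1+\eta)\sum_{b\in\mathcal U}r_b+\sum_{b\notin\mathcal U}a_b^2+\frac{C(\eta,F)}M.\tag{3.4}$$

Since $r_b\le a_b^2$, the right side is bounded in terms of $\eta$ and $F$. After enlarging the constant, we may thus assume $\log M\ge F^2/\eta^2$.

For $b\in\mathcal U$ we have $r_b\le(1-\bar w_b)^2a_b^2+\bar w_b^2T_b/M$. For $b\notin\mathcal U$, (2.2) gives $\bar w_b^2\le MF^2/p_b\le\eta^2$, so $a_b^2\le(1-\eta)^{-2}(1-\bar w_b)^2a_b^2$. Hence (3.4) is at most $(1-\eta)^{-2}\mathcal R(\bar w)+C/M$.

Finally, $\bar w\ge w$ and Lemma 3.1(i) give $\mathcal R(\bar w)\le(1+\eta)\mathcal R(w)+C_\eta/M$. Rescaling $\eta$ completes the proof. ∎

### 3.4 Unknown ordering of the variables

Let $d<\infty$. For a permutation $\sigma$, let $w^\sigma$ be the filter in which the variable $\sigma(j)$ plays the role that $j$ has in $w$. Put

$$L(s)=s\log(ed/s),\qquad L(0)=0.$$

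Fix $\eta\in(0,1/4]$. We select an ordering from the data. To reach $L(s)$ rather than $s\log d$, we rank the less important variables only roughly.

For $0\le J\le s\le d$, divide the positions $J+1,\dots,s$ into the classes

$$\{j:(1+\eta)^{l-1}<j-J\le(1+\eta)^l\},\qquad l\ge0.$$

An *$(s,J)$-list* is a sequence $I=(i_1,\dots,i_s)$ of distinct variables that is increasing on each class. We regard $J$ as part of the list, and define

$$\Delta_I=\log\#\{(s,J)\text{-lists}\}+3\log(s+2).$$

Then $\sum_Ie^{-\Delta_I}\le\sum_{s\ge0}(s+1)(s+2)^{-3}<1$.

**Lemma 3.4.** *Let $w$ be a monotone filter with $N<\infty$ nonzero entries, and let $s$ be the largest variable occurring in its support. For every $\sigma$ there are a list $I$ and a filter $w'\ge w^\sigma$ with the following properties. The filter $w'$ involves only the variables of $I$ and is monotone for the ordering $I$. Moreover, for all $\theta\in(0,1]$ and an absolute constant $C$,*

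$$\sum w_h'^2\le(1+\eta)\sum w_h^2,\qquad\Delta_I\le\theta N+\frac{C(1+L(s))}{\eta\theta}.$$

*Proof.* If $N=0$, take the empty list. Otherwise, suppose that $w_h>0$ and that $h$ has order $k\ge2$. By monotonicity, $w$ is positive at all frequencies with entries $\pm1$ supported on $\{1,\dots,k-2,j,j'\}$, where $k-2<j<j'\le j_{k-1}+1$. Thus

$$N\ge2^k\binom{j_{k-1}-k+3}{2},$$

which gives $j_{k-1}\le\sqrt N+\log_2N\le3\sqrt N$. With $J=\min(s,\lfloor3\sqrt N\rfloor)$, every frequency in the support of $w$ therefore contains at most one variable beyond $J$.

Let $\phi(j)=j$ for $j\le J$, and let $\phi(j)$ be the first position in the class of $j$ for $J<j\le s$. If $j_{k-1}\le J$ and $j_k\le s$, let $v_h$ be the value of $w$ after the last variable $j_k$ of $h$ is moved to $\phi(j_k)$. Otherwise put $v_h=0$.

Then $v\ge w$, and $v$ is monotone because $\phi$ is nondecreasing. It is also invariant under permutations within classes. So $w'=v^\sigma$ is monotone for the list $I$ obtained by sorting $(\sigma(1),\dots,\sigma(s))$ within each class.

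For $j>J$ we have $j-J\le(1+\eta)(\phi(j)-J)$. Hence, for each $u\ge1$, at most $(1+\eta)u$ positions $j>J$ satisfy $\phi(j)-J\le u$. Fix all of $h$ except the position of its last variable, and apply this to the level sets of the nonincreasing function $j\mapsto w_h^2$. Summing over the rest of $h$ gives $\sum v_h^2\le(1+\eta)\sum w_h^2$.

It remains to count the lists. There are $\binom ds\le e^{L(s)}$ choices for the set of variables, and then at most $s^J$ choices for the first $J$ positions. Let the classes have sizes $m_0,\dots,m_r$, with $m_r>0$. The number of assignments to classes is a multinomial coefficient, so it is at most $\prod_lq_l^{-m_l}$ with $q_l=2^{-(r-l+1)}$. Its binary logarithm is thus at most

$$\sum_lm_l(r-l+1)=\sum_{l\le r}(m_0+\dots+m_l)\le\sum_{l\le r}(1+\eta)^l\le\frac{2s}\eta.$$

Finally, $J\log s\le3\sqrt N\log s\le\theta N+Cs/\theta$, and $s\le L(s)$. ∎

The selection step is the usual penalized hold-out rule [17]. Fix $B\ge1$, and reserve $m=\lceil\eta M\rceil$ observations, with empirical measure $P_m$. For each list $I$, apply (2.3) to the coordinates $I$ of the other observations. Truncate the result to $[0,B]$ and call it $g_I$. Let $\tilde f$ be the function $g_I$ that minimizes

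$$\|g_I\|^2-2P_mg_I+\frac{4B\Delta_I}{\eta m}.\tag{3.5}$$

For $M<1/\eta$, put $\tilde f=1$.

**Theorem 3.5.** *Let $f\le B$. Let $w$ be a monotone filter, and let $s$ be the largest variable occurring in a frequency with $w_h\ge\eta$, or $s=0$ if there is none. Then, for every permutation $\sigma$,*

$$\operatorname{MISE}(\tilde f)\le(1+C_0\eta)\,\mathcal R(w^\sigma)+C(\eta,B)\,\frac{1+L(s)}M,$$

*where $C_0$ is an absolute constant.*

*Proof.* The case $M<1/\eta$ is covered by the constant. Condition on the functions $g_I$. Put $u_I=g_I-f$, and let $P$ be the law of $Y_1$. Then $|u_I|\le B$ and $Pu_I^2\le B\|u_I\|^2$. By Bernstein's inequality and a union bound, with probability at least $1-2e^{-x}$ we have, for all $I$,

$$2|(P_m-P)u_I|\le\eta\|u_I\|^2+\frac{4B(x+\Delta_I)}{\eta m}.$$

Up to a term independent of $I$, the criterion (3.5) equals $\|u_I\|^2-2(P_m-P)u_I+4B\Delta_I/(\eta m)$. On this event, therefore,

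$$(1-\eta)\|\tilde f-f\|^2\le(1+\eta)\|u_I\|^2+\frac{8B(\Delta_I+x)}{\eta m}\qquad\text{for all }I.$$

Integrating the tail bound gives

$$\operatorname{MISE}(\tilde f)\le\frac{1+\eta}{1-\eta}\operatorname{MISE}(g_I)+\frac{CB(1+\Delta_I)}{\eta^2M}.\tag{3.6}$$

Now replace the entries $w_h<\eta$ by zero. The filter stays monotone, and $\mathcal R(w^\sigma)$ grows by a factor of at most $(1-\eta)^{-2}$. The new filter has $N\le\eta^{-2}M\mathcal R(w^\sigma)$ nonzero entries. Take $I$ and $w'$ from Lemma 3.4, with $\theta=\eta^5/B$.

The marginal density of the coordinates $I$ is the orthogonal projection of $f$ onto the frequencies supported in $I$. Its norm is at most $\sqrt B$. Apply Theorem 3.3 to this marginal, with at least $(1-2\eta)M$ observations, and add the projection error. Truncation does not increase the error, so

$$\operatorname{MISE}(g_I)\le(1+C\eta)\mathcal R(w')+\frac{C(\eta,B)}M\le(1+C\eta)\mathcal R(w^\sigma)+\frac{C(\eta,B)}M.$$

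The term $\theta N$ in $\Delta_I$ contributes at most $C\eta\,\mathcal R(w^\sigma)$ to (3.6). The other terms contribute at most $C(\eta,B)(1+L(s))/M$. ∎

## 4 Application to densities in weighted Korobov spaces

Let the weights be monotone, let $R>1$, and assume that the kernel is bounded:

$$\kappa:=1+\sum\beta_h=\sum_{\mathfrak u}\gamma_{\mathfrak u}(2\zeta(\alpha))^{|\mathfrak u|}<\infty.$$

Let $\mathcal F$ be the set of densities with $\|f\|_{\alpha,\gamma}\le R$. For $d<\infty$, let $\mathcal F^*$ consist of all densities obtained from members of $\mathcal F$ by permuting the variables. By the Cauchy–Schwarz inequality, every such density is bounded by $R\sqrt\kappa$.

Let $N(\lambda)$ be the number of $h\ne0$ with $\beta_h>\lambda$. Let $s(\lambda)$ be the largest variable occurring in these frequencies, or $0$ if there are none. Define

$$\rho=\inf_{\lambda>0}\Big\{\lambda+\frac{N(\lambda)}M\Big\},\qquad
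\rho^*=\inf_{\lambda>0}\Big\{\lambda+\frac{N(\lambda)+L(s(\lambda))}M\Big\}.$$

**Theorem 4.1.** *Suppose $R\sqrt\kappa\le B$, and construct $\tilde f$ with this $B$ and $\eta=1/4$. There is a constant $C$, depending only on $R$ and $B$, such that*

$$\frac\rho C\le\inf_g\sup_{f\in\mathcal F}\operatorname{MISE}(g)\le\sup_{f\in\mathcal F}\operatorname{MISE}(\hat f)\le C\Big(\rho+\frac1M\Big),$$

$$\frac{\rho^*}C\le\inf_g\sup_{f\in\mathcal F^*}\operatorname{MISE}(g)\le\sup_{f\in\mathcal F^*}\operatorname{MISE}(\tilde f)\le C\Big(\rho^*+\frac1M\Big).$$

*The infima run over all estimators, including those that know $\alpha$, $\gamma$ and $R$.*

*Proof.* The filter $w_h=\mathbf 1\{\beta_h>\lambda\}$ is monotone and has $\mathcal R(w)\le R^2\lambda+N(\lambda)/M$ on $\mathcal F$. The upper bounds follow from Theorems 3.3 and 3.5.

*A testing bound.* Consider real orthonormal functions of mean zero, arranged in $t$ groups of $m$ functions each. From group $i$ choose a function and a sign, and call the result $\omega_i$. Put $f_\omega=1+a\sum_i\omega_i$. Suppose that always $f_\omega\ge1/2$, and that $16Ma^2\le\log(2m)$. We claim that every estimator has average risk at least $ta^2/20$ under the uniform prior on $\omega$.

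To see this, reveal all choices except $\omega_i$. Any two of the $2m$ remaining densities have Kullback–Leibler divergence at most $2\|f_\omega-f_{\omega'}\|^2\le8a^2$. So the sample has mutual information at most $\frac12\log(2m)$ with $\omega_i$. By Fano's inequality, the error probability $q$ of any decoder satisfies

$$-q\log q-(1-q)\log(1-q)+q\log(2m-1)\ge\tfrac12\log(2m).$$

This forces $q\ge1/10$. The possible values of $a\omega_i$ are at least $\sqrt2a$ apart, so the mean squared error in the span of group $i$ is at least $a^2/20$. Summing over the groups proves the claim.

*Three families.* We treat $\mathcal F^*$. Assume $\rho^*>0$, and put $\lambda=\rho^*/2$, $N=N(\lambda)$ and $s=s(\lambda)$. The definition of $\rho^*$ gives $N+L(s)\ge M\lambda$. Choose $h$ with $\beta_h>\lambda$ and last variable $s$, and let $k$ be its order. Consider the following families.

- (a) The $N$ functions $\sqrt2\cos(2\pi h'\cdot x)$ and $\sqrt2\sin(2\pi h'\cdot x)$ associated with the pairs $\pm h'\neq0$ having $\beta_{h'}>\lambda$. Here $t=N$ and $m=1$.
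- (b) The functions $\sqrt2\cos(2\pi\sum_{j\in\mathfrak u}x_j)$ with $|\mathfrak u|=k$. Here $t=1$ and $m=\binom dk$.
- (c) The functions $\sqrt2\cos(2\pi(x_1+\dots+x_{k-1}+x_j))$ with $k\le j\le d$. We form $t=s-k+1$ disjoint groups of $m=\lfloor(d-k+1)/t\rfloor$ of them.

In each case, for every $\omega$, some permutation makes all frequencies of $f_\omega-1$ satisfy $\beta>\lambda$. In (b), move $\mathfrak u$ to $\{1,\dots,k\}$. In (c), move the chosen variables to $\{k,\dots,s\}$. The resulting frequencies are $\preceq h$.

One of the families satisfies $t\log(2m)\ge c_0M\lambda$, with $c_0>0$ absolute. Indeed, $N\ge2^k(s-k+1)\ge s$, so (a) works if $d\le4s$ or $N\ge L(s)$. Otherwise $L(s)\ge M\lambda/2$ and $d>4s$. If $k\ge s/2$, then (b) gives $t\log(2m)\ge\frac s2\log(d/s)$. If $k<s/2$, then (c) gives $t\log(2m)\ge\frac s2\log(3d/(4s))$.

For this family take

$$a^2=\frac{c_1\lambda}t,\qquad c_1=\min\Big\{\frac{c_0}{16},\ R^2-1,\ \frac1{4\kappa}\Big\}.$$

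After the permutation, $f_\omega-1$ has squared Korobov norm at most $ta^2/\lambda=c_1$. Its supremum norm is thus at most $\sqrt{c_1\kappa}\le1/2$. So $f_\omega\in\mathcal F^*$, and the testing bound gives a risk of at least $c_1\lambda/20$.

For $\mathcal F$, take $\lambda=\rho/2$ and use family (a), which needs no permutation. ∎

If $\sum\beta_h^\tau\le G$ for some $\tau\le1$, then $N(\lambda)\le G\lambda^{-\tau}$, so $\rho\le(1+G)M^{-1/(1+\tau)}$. Thus $\hat f$ attains the rate of [14] for all monotone weights simultaneously.

**Corollary 4.2.** *Let $\gamma_{\mathfrak u}=\prod_{j\in\mathfrak u}j^{-q}$ with $q>1$, and let $M\le d\le e^M$. Put $a=\min(\alpha,q)$. The minimax risk over $\mathcal F^*$ is of order*

$$\rho+\Big(\frac{\log d}M\Big)^{q/(q+1)},\qquad\text{where }\rho=M^{-a/(a+1)+o(1)}.$$

*If $\alpha<q$ and $\log d\le M^{(q-\alpha)/(q(\alpha+1))}$, it has the same order as the minimax risk for a known ordering.*

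*Proof.* The sum $\sum\beta_h^\tau$ is bounded uniformly in $d$ for each $\tau>1/a$. The frequencies of order one give $N(\lambda)\ge c\min(\lambda^{-1/a},d)$ for $\lambda<1$. These two facts give the estimate of $\rho$, and also $\rho\ge cM^{-a/(a+1)}$.

Since $N(\lambda)$ and $L(s(\lambda))$ are nonincreasing,

$$\rho^*\asymp\rho+\inf_\lambda\{\lambda+L(s(\lambda))/M\}.$$

For $1/M\le\lambda<1$ we have $s(\lambda)\asymp\lambda^{-1/q}\le d^{1/q}$, so $L(s(\lambda))\asymp\lambda^{-1/q}\log d$. Optimizing over $\lambda$ gives the first claim. The second follows by comparing exponents. ∎

## 5 Computational cost of an unknown ordering

The estimator $\tilde f$ searches over exponentially many lists. We now ask whether any efficient method can replace it.

Fix $\alpha$, $R>1$, and monotone weights indexed by the finite subsets of $\mathbb N$, with $\kappa<\infty$. Let $\mathcal F_d^*$ be the class $\mathcal F^*$ in dimension $d$. Algorithms may know everything except the density and its permutation. They may be randomized, and they work with real arithmetic at unit cost.

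Put $g_k=\gamma_{\{1,\dots,k\}}$, so that $2^kg_k\le\kappa$. By monotonicity, if $h$ has order $k$ and $\beta_h>\lambda$, then

$$g_k>\lambda,\qquad2^k\prod_{j\in\operatorname{supp}h}|h_j|\le N(\lambda)\le\kappa/\lambda.\tag{5.1}$$

### 5.1 Statistical query algorithms

A statistical query algorithm [15] adaptively submits functions $\varphi$ with $|\varphi|\le1$. For each it receives $\int\varphi f$ up to an arbitrary error of size at most $\tau$, the tolerance. The lower bound below uses the orthogonality argument of [4].

**Proposition 5.1.**

(i) *Let $\binom dk\ge4$. An algorithm making at most $\frac12\tau^2\binom dk$ queries of tolerance $\tau$ has worst-case MISE over $\mathcal F_d^*$ at least $\frac14\min\{\frac12,(R^2-1)g_k\}$.*

(ii) *Let $\lambda\in(0,1)$, and let $k$ be the largest order with $g_k>\lambda$, or $0$ if there is none. Squared error $(R^2+9)\lambda$ is attained with $2(\kappa/\lambda)^2\sum_{i\le k}\binom di$ queries of tolerance $\lambda/(2\sqrt\kappa)$.*

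*Proof.* (i) Put $a^2=\min\{\frac12,(R^2-1)g_k\}$. For $|S|=k$, the density

$$f_S=1+a\sqrt2\cos\Big(2\pi\sum_{j\in S}x_j\Big)$$

belongs to $\mathcal F_d^*$. Let the oracle answer $\int\varphi$ whenever this is within tolerance. By Bessel's inequality, each query makes this answer invalid for at most $\tau^{-2}$ sets $S$.

Fix the random seed, and consider the run in which every answer is $\int\varphi$. This run, and hence its output, is shared by $m\ge\frac12\binom dk$ of the densities. The functions $f_S-1$ are orthogonal with norm $a$, so the squared errors of this output sum to at least $(m-1)a^2$. Averaging over $S$ and the seed gives the bound.

(ii) Put $P=\kappa/\lambda$ and $t=\lambda/\sqrt\kappa$. Estimate, to accuracy $t$, every $c_h$ of order $i\le k$ with $2^i\prod|h_j|\le P$. Each support carries at most $P^2(\zeta(2)/2)^i\le P^2$ such frequencies, and each coefficient needs two queries.

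Keep the estimates whose modulus exceeds $2t$. Each queried coefficient then contributes at most $\min(|c_h|^2,9t^2)$ to the error. By (5.1), all frequencies whose permuted eigenvalue exceeds $\lambda$ are queried. The total is therefore at most $9t^2P+R^2\lambda=(9+R^2)\lambda$. ∎

If $g_k>0$ for arbitrarily large $k$, no statistical query algorithm has both a number of queries and an inverse tolerance that are polynomial in $d$ and the inverse error. For the weights of Corollary 4.2 we have $g_k=(k!)^{-q}$. The relevant order is then

$$k\sim\frac{\log(1/\lambda)}{q\log\log(1/\lambda)}.$$

### 5.2 Arbitrary algorithms

In the *sparse noisy parity problem* we are given $d$, $k$, $\delta_0>0$, and independent samples $z\in\{\pm1\}^d$ with probabilities

$$2^{-d}\big(1+\delta\chi_S(z)\big),\qquad\chi_S(z)=\prod_{j\in S}z_j.$$

The set $S$ with $|S|=k$ and the bias $\delta$ with $\delta_0\le|\delta|\le1$ are unknown, and the task is to find $S$. Singling out one coordinate of $S$ as a label gives the usual formulation. For constant bias, the known algorithms need time $d^{\Omega(k)}$; see [21]. It is a standard conjecture that time $C_kd^{O(1)}$, with an exponent independent of $k$, is impossible.

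**Theorem 5.2.** *The following statements are equivalent.*

(i) *Some algorithm, given $d$, $\varepsilon\in(0,1)$ and samples from any $f\in\mathcal F_d^*$, runs in time polynomial in $d$ and $1/\varepsilon$, and returns a function $g$ with $\|g-f\|\le\varepsilon$ with probability at least $2/3$. The function $g$ may be given in any form that can be evaluated in polynomial time.*

(ii) *Some algorithm solves the sparse noisy parity problem with probability at least $1/2$, for every $k$ with $g_k>0$, in time polynomial in $d$, $1/\delta_0$ and $1/g_k$.*

*Proof.* *(i) implies (ii).* Put $\theta=\min\{1,\sqrt{(R^2-1)g_k}\}$, and convert each parity sample $z$ into a point $Y$ as follows. With probability $\theta$, draw the coordinates $Y_j$ independently from the densities $1+z_j\cos(2\pi y)$. Otherwise draw $Y$ uniformly. The density of $Y$ is

$$f(y)=1+\theta\delta\prod_{j\in S}\cos(2\pi y_j).$$

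After $S$ is moved to $\{1,\dots,k\}$, its squared Korobov norm is $1+\theta^2\delta^22^{-k}/g_k\le R^2$. So $f\in\mathcal F_d^*$.

Run the estimator with $\varepsilon=\theta\delta_02^{-k/2}/4$, and truncate its output $g$ to $[0,2]$. Shifting $y_j$ by $1/2$ modulo one changes $f$ by at least $8\varepsilon$ in norm if $j\in S$, and leaves it unchanged otherwise. If $\|g-f\|\le\varepsilon$, the same shift changes $g$ by at least $6\varepsilon$ or at most $2\varepsilon$, respectively.

Monte Carlo integration with $O(\varepsilon^{-4}\log(2d))$ points per coordinate distinguishes these cases for all $j$, with probability at least $9/10$. Since $2^k\le\kappa/g_k$, the total time has the required form.

*(ii) implies (i).* Put

$$\lambda=\frac{\varepsilon^2}{4R^2},\qquad P=\frac\kappa\lambda,\qquad t^2=\frac{\varepsilon^2}{4P}.$$

Call $h\ne0$ *significant* if $|c_h|\ge t$ and its permuted eigenvalue exceeds $\lambda$. There are at most $P$ significant frequencies. The other nonzero frequencies carry squared mass at most $R^2\lambda+Pt^2=\varepsilon^2/2$.

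Fix a significant $h$, with support $S$ and order $k$. We describe a random trial that depends on $h$ only through $k$ and returns $h$ with inverse polynomial probability.

*Step 1: passing to the Boolean cube.* For each $j$, independently choose $l_j\in\mathbb Z\setminus\{0\}$ with probabilities $3/(\pi l)^2$, and choose $\vartheta_j$ uniformly from $\{0,\pi/2\}$. Convert each observation $Y$ into conditionally independent signs $z_j$ with means $\cos(2\pi l_jY_j-\vartheta_j)$.

This conversion maps the uniform law to the uniform law. Hence the density $u$ of $z$ with respect to the uniform law satisfies $\|u\|^2\le\|f\|^2\le B:=R\sqrt\kappa$.

Expanding $\overline{e_h}$ into sines and cosines writes $c_h$ as a sum of $2^k$ terms. Thus, if $l_j=h_j$ on $S$, at least one choice of the phases on $S$ gives

$$|\mathbb E\chi_S(z)|\ge2^{-k}t\ge t/P=:\delta_0.$$

By (5.1), these frequencies and phases are drawn with probability at least $8^{-k}\prod_{j\in S}h_j^{-2}\ge P^{-3}$.

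*Step 2: isolating one parity, as in [10].* Since $g_k>\lambda$, the algorithm in (ii) has a running time bound $Q$ that is polynomial in $d$ and $1/\varepsilon$. Put $r=\lceil\log_2(32BQ^2)\rceil$, and draw $v_1,\dots,v_r$ uniformly from $\{\pm1\}^d$. Multiply each sample $z$, coordinatewise, by a fresh uniform element of the group generated by these vectors.

This keeps the Fourier coefficient of $u$ at $S'$ if $\chi_{S'}(v_i)=1$ for all $i$, and removes it otherwise. The set $S$ survives with probability $2^{-r}$. Given this, every other nonempty set survives with probability $2^{-r}$, since distinct nontrivial characters are pairwise independent.

By Markov's inequality, with conditional probability at least $1/2$ the new density differs from $1+\delta\chi_S$ by at most $(2^{1-r}B)^{1/2}\le1/(4Q)$ in norm. Here $\delta$ is the coefficient of $u$ at $S$. The law of $Q$ samples is then within total variation distance $1/8$ of a noisy parity instance. So the algorithm in (ii), stopped after time $Q$, returns $S$ with probability at least $1/4$. The trial outputs the frequency that equals $l_j$ on the returned set and zero elsewhere.

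*Step 3: estimation.* One trial returns $h$ with probability at least $P^{-3}2^{-r}/8$. Run polynomially many trials for each $k\le\log_2P$ with $g_k>\lambda$. With probability at least $9/10$, the resulting set $\mathcal L$ contains every significant frequency.

Estimate the coefficients in $\mathcal L$ from $\lceil20|\mathcal L|/\varepsilon^2\rceil$ fresh observations. By Markov's inequality, their total squared error is at most $\varepsilon^2/2$ with probability at least $9/10$. Add the constant term $1$ and take the real part. The resulting trigonometric polynomial satisfies (i). ∎

For weights of finite order, (ii) holds by exhaustive search. For all other weights, including every infinite sequence of positive product weights with $\kappa<\infty$, statement (i) would solve the parity problem in time $C_kd^{O(1)}$ for arbitrarily large $k$.

## 6 Conclusions

We have answered the question of [14] on the choice of weights and regularization, for the class of monotone weights. Once the variables are ordered, none of these parameters needs to be chosen. A single estimator matches the best kernel estimator for each square-integrable density, with leading constant arbitrarily close to one and with error and cost bounds independent of the dimension. Without the ordering, the statistical price is the term $s\log(ed/s)/M$ in (1.2). The computational price is that of learning sparse parities with noise.

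Some limitations remain. The constant in Theorem 3.3 is large, and we have not tuned the blocks for moderate sample sizes or run numerical experiments. Theorem 3.5 uses an upper bound on the density. The hardness statement for arbitrary algorithms is conditional on the parity conjecture, and Theorem 5.2 shows that removing this condition would require proving a lower bound for the parity problem itself. Finally, all comparisons are with Fourier filters. A sharp analogue for non-periodic spaces of higher smoothness would need different blocks and concentration estimates for unbounded bases.
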